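\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Non-normal plt centres]
{Purely log terminal pairs with non-normal centres in characteristic five and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Plt centres on excellent threefolds are normal in residue characteristic $p>5$.
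We show that this bound is optimal.
More precisely, a klt surface singularity with standard coefficients, multiplied by a line,
is the normalisation of a non-normal plt centre if and only if it is not strongly $F$-regular.
We also prove an analogous criterion in higher dimension,
find non-normal plt centres in dimension about $\sqrt{2p}$ for every $p$,
and show that every finite universal homeomorphism from a smooth affine variety
appears in the normalisation of a plt centre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Induction on dimension in the minimal model program usually passes from a purely log terminal
(plt) pair $(X,S)$ to its centre $S$.
In characteristic zero $S$ is normal \cite[Proposition 5.51]{KM98}.
In characteristic $p$, Hacon--Xu and Das proved that $S$ is normal provided that its
normalisation $(S^\nu,\Diff_{S^\nu})$ is strongly $F$-regular \cite{HX15,Das15}.
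For threefolds this condition is automatic when $p>5$, and normality is now known for all
excellent threefolds of residue characteristic $p>5$, with arbitrary residue fields
\cite[Section 7]{BMP23}.
On the other hand, Cascini and Tanaka found a plt threefold with non-normal centre in
characteristic two \cite{CT19}.
Arvidsson and Posva tried their method in characteristics three and five without obtaining a
plt example, and asked whether plt centres are normal when $p=5$ \cite{AP23}.

Our first result is that the bound $p>5$ cannot be improved.
Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

\begin{thm}\label{intro-five}
There exists a four dimensional plt pair $(X,S)$ over $k$, where $S$ is a non-normal Cartier
prime divisor, if and only if $p\leq 5$.

For $p\leq 5$ we may take $X$ to be $\Q$-factorial, and there is also a $\Q$-factorial three
dimensional such pair over the field $k(v)$.
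\end{thm}

For $p=2,3$, compare \cite{CT19} and Posva's locally stable families with non-$S_2$ fibres
\cite{Pos25}; the case to which we draw attention is $p=5$.
It also follows that the extension theorem for pluricanonical forms fails on regular threefolds
in characteristic five (Corollary~\ref{c-extension}).

These examples are instances of a converse to the theorem of Hacon--Xu and Das.
For surfaces, strong $F$-regularity is the exact condition which forces normality.

\begin{thm}\label{intro-surface}
Let $(W,\Delta)$ be an affine klt surface pair over $k$ with standard coefficients and
$K_W+\Delta\sim_\Q 0$. The following are equivalent:
\begin{enumerate}
\item $(W,\Delta)$ is not strongly $F$-regular.
\item There exists a plt pair $(X,S)$, where $S$ is a non-normal prime divisor, such that
$(S^\nu,\Diff_{S^\nu})\simeq (W\times\A^1,\Delta\times\A^1)$.
\end{enumerate}
\end{thm}

The condition $K_W+\Delta\sim_\Q0$ holds near any given point.
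The factor $\A^1$ can be exchanged for the ground field extension $k\subset k(s)$,
and then $X$ becomes a threefold (Remark~\ref{r-localise}).
In higher dimension the role of $F$-regularity is taken by Serre's condition $S_3$.

\begin{thm}\label{intro-S3}
Let $W$ be an affine klt variety over $k$ with isolated singularities and $\dim W\geq 3$.
The following are equivalent:
\begin{enumerate}
\item $W$ is not $S_3$.
\item There exists a plt pair $(X,S)$, where $S$ is a non-normal Cartier prime divisor, such that
$S^\nu\simeq W\times\A^1$.
\end{enumerate}
\end{thm}

For arbitrary $p\geq3$, Bernasconi constructed non-normal plt centres in dimension $2p+2$
\cite{Ber19}, using Fano varieties of Totaro \cite{Tot19}.
The dimension of Posva's examples also grows linearly with $p$.
In fact, growth like $\sqrt p$ is enough.

\begin{thm}\label{intro-sqrt}
Let $n\geq4$ satisfy $(n-1)(n-2)\geq 2p$.
Then there exists a $\Q$-factorial plt pair $(X,S)$ of dimension $n$ over $k$ such that $S$ is a
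non-normal Cartier prime divisor.
\end{thm}

Finally, we ask how far from normal a plt centre can be.
If $X$ is $\Q$-factorial, then $S^\nu\to S$ is a universal homeomorphism \cite[Lemma 2.1]{HW23}.
In the following sense, there is no other restriction.

\begin{thm}\label{intro-universal}
Let $Z'\to Z$ be a finite universal homeomorphism of affine varieties over $k$, with $Z'$ smooth.
Then there exists a $\Q$-factorial affine plt pair $(X,S)$ with an action of $\mathbb G_m$,
where $S$ is a Cartier prime divisor, such that
\[
S^\nu/\!/\mathbb G_m\to S/\!/\mathbb G_m
\]
is isomorphic to $Z'\to Z$.
\end{thm}

Our threefolds have imperfect residue fields, and we prove nothing about threefolds over $k$.
Nor do we decide whether plt centres of a fixed dimension are normal for all large $p$.
Theorem~\ref{intro-sqrt} shows that such a bound on $p$ has to be at least quadratic in the dimension.

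\subsection{Sketch of the proof}
We explain the idea behind Theorem~\ref{intro-five}.
Let $x\in W$ be an affine klt singularity, let $U=W\setminus\{x\}$, and take a non-zero class
$\eta\in H^1(U,\MO_U)$. It defines an extension
\[
0\to\MO_U\cdot t\to\mathcal E\to\MO_U\cdot s\to0 .
\]
Let $X$ be the spectrum of $\bigoplus_m H^0(U,\operatorname{Sym}^m\mathcal E)$ and let $S=\{t=0\}$.
Over $U$ the divisor $S$ is $U\times\A^1_s$, but $s$ does not lift to $X$ because $\eta\neq0$.
Thus, $S$ is not normal. Two points remain: $X$ should be of finite type, and $(X,S)$ should be plt.

\subsubsection{Construction}
Both points hold as soon as $\eta$ is killed by a finite cover $W'\to W$.
Then $X$ has a finite cover by $W'\times\A^2$.
We have no control over the singularities of $W'$ or over the ramification, and we do not resolve $X$.
We only use the cover to produce a function on $X$ which is monic in $s$.
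A two dimensional estimate (Proposition~\ref{p-monic}) then bounds every log discrepancy of $(X,S)$
from below by one of $W$.
For the surface $z^2+x^3+y^5=0$ and $p\leq5$, the class of $z/xy$ is killed by Frobenius.
For Theorem~\ref{intro-surface} we twist by the $\Q$-divisor $K_W+\Delta$.
A suitable class then exists whenever the test ideal is non-trivial, by a theorem of
Blickle, Schwede and Tucker \cite{BST15}.

Some of the ideas have precedents.
The torsor of a class killed by a finite cover is central to Brenner's approach to tight
closure \cite{Bre03}, and Koll\'ar obtained non-normal limits by degenerating a non-split
extension to a split one \cite{Kol23}.
For $p\geq7$, the varieties $X$ in Theorem~\ref{intro-sqrt} are the wild quotient singularities
studied by Yasuda \cite{Yas19}, who found that they are klt and not Cohen--Macaulay in a quadratic
range of $p$. What we add there is a direct estimate which applies to pairs and to iterated quotients.

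Section~\ref{s-criteria} contains the estimates and a normality criterion.
The two constructions occupy Sections~\ref{s-torsor} and \ref{s-quotient}, and the main results are
deduced in Section~\ref{s-examples}.

\section{Preliminaries}

\subsection{Notation}
Varieties are integral, separated and of finite type over a field, which is $k$ unless stated otherwise.
We follow \cite{Kol13} for singularities of pairs and for the different.
A boundary has \emph{standard coefficients} if they are of the form $1-1/m$ with $m\in\Z_{>0}$.
For a $\Q$-divisor $D$ on a normal variety $W$, we regard $\MO_W(D)=\MO_W(\lfloor D\rfloor)$ as a
sheaf of rational functions.
We write $F$ for the Frobenius action on local cohomology.

If $(X,S)$ is plt, then $S$ is regular in codimension one and $(S^\nu,\Diff_{S^\nu})$ is klt
\cite[Theorem 2.31 and Lemma 4.8]{Kol13}.
If in addition $S$ is Cartier, then $X$ is regular at the codimension one points of $S$, so the
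different is zero.
By taking norms, one sees that a normal variety with a $\Q$-factorial finite cover is $\Q$-factorial.

\subsection{Orders of top forms}
Let $K$ be a finitely generated field over $k$.
We call a valuation $w$ of $K$ \emph{geometric} if it is trivial, or if $w=c\cdot\ord_E$ for some
$c>0$ and some prime divisor $E$ on a normal model of $K$.
The restriction of a geometric valuation to a subfield $K_0\supset k$ is geometric.
Indeed, if it is non-trivial, then it is discrete and its residue field has transcendence degree
$\operatorname{trdeg}_kK_0-1$, so \cite[Lemma 2.45]{KM98} applies.

For a non-zero differential form $\omega$ of top degree on $K/k$, we set
\[
\ell_w(\omega):=c\,(\ord_E\omega+1),
\]
and $\ell_w(\omega):=0$ if $w$ is trivial. Thus, $\ell_w(f\omega)=w(f)+\ell_w(\omega)$.
Let $(X,B)$ be a pair with function field $K$, and take $K_X=\divi\omega$.
The log discrepancy of a geometric valuation $w$ centred on $X$ is
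\begin{equation}\label{e-discrepancy}
A_{X,B}(w)=\ell_w(\omega)-w(K_X+B).
\end{equation}
For a prime divisor $S$, the pair $(X,S)$ is plt if and only if $A_{X,S}(w)>0$ whenever $w$ is
neither trivial nor a multiple of $\ord_S$.

\section{Discrepancy estimates and a normality criterion}\label{s-criteria}

\subsection{Adjoining a variable}
We begin with a well-known form of inversion of adjunction for surfaces.
We include the proof, since we need imperfect residue fields.

\begin{lem}\label{l-surface}
Let $V$ be the spectrum of a two dimensional regular local ring, essentially of finite type over $k$.
Let $C\subset V$ be a regular curve and let $B$ be an effective $\Q$-divisor, not containing $C$,
with $(B\cdot C)\leq1$.
Then $A_{V,C+B}(w)\geq0$ for every geometric valuation $w$ centred at the closed point.
\end{lem}

\begin{proof}
The divisor of $w$ appears after blowing up its centre finitely many times \cite[Lemma 2.45]{KM98}.
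We use induction on the number of blow-ups.
The multiplicity $\mu$ of $B$ satisfies $\mu\leq (B\cdot C)\leq1$.
On the first blow-up, with exceptional curve $E$, the crepant boundary is
$\widetilde C+\widetilde B+\mu E$. In particular, $E$ has log discrepancy $1-\mu\geq0$.
At the point $\widetilde C\cap E$ we have
$((\widetilde B+\mu E)\cdot\widetilde C)=(B\cdot C)\leq1$.
Near any other closed point $y\in E$, the boundary is at most $E+\widetilde B$, and
$(\widetilde B\cdot E)_y\leq\mu\leq1$.
In both cases the induction hypothesis applies.
\end{proof}

\begin{prop}\label{p-monic}
Let $K$ be a finitely generated field over $k$, with a non-zero top form $\omega$.
Let $\varphi\in K[u]$ be monic of degree $d\geq1$.
Then every geometric valuation $w$ of $K(u)$ satisfies
\[
\ell_w(\omega\wedge du)\geq \ell_{w|_K}(\omega)+\frac{w(\varphi)}{d}.
\]
\end{prop}

\begin{proof}
We may assume that $w$ is non-trivial.
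Suppose first that $w|_K$ is trivial. After scaling, $w=\ord_z$ for a closed point
$z\in\mathbb P^1_K$. If $z\neq\infty$, the left hand side is $1$ and $w(\varphi)\leq d$.
If $z=\infty$, both sides are $-1$.

Now suppose that $w|_K$ is non-trivial, with valuation ring $O$ and uniformiser $\varpi$.
Replacing $u$ by $\varpi^Nu$ and $\varphi$ by $\varpi^{Nd}\varphi$ adds $Nw(\varpi)$ to both sides,
because $\omega\wedge d\varpi=0$.
Thus, we may assume that $w(u)\geq0$ and $\varphi\in O[u]$.
After multiplying $\omega$ by a power of $\varpi$, we may also assume that $\ell_{w|_K}(\omega)=0$.

Let $V=\Spec O[u]$, $C=\divi\varpi$ and $B=\frac1d\divi\varphi$.
The divisor of $\omega\wedge du$ on $V$ is $-C$. By \eqref{e-discrepancy}, we have to show that
$A_{V,C+B}(w)\geq0$.
The centre of $w$ lies on $C$.
The reduction of $\varphi$ modulo $\varpi$ is monic of degree $d$. Hence $B$ does not contain $C$, and
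$(B\cdot C)_y\leq1$ at every closed point $y\in C$.
If the centre of $w$ is $C$, then $A_{V,C+B}(w)=0$. Otherwise we apply Lemma~\ref{l-surface}.
\end{proof}

\subsection{Cyclic extensions of degree $p$}
The next lemma is the classical computation of the different.

\begin{lem}\label{l-wild}
Let $L/K$ be a Galois extension of finitely generated fields over $k$, whose group is generated by an
element $\sigma$ of order $p$.
Let $w$ be a geometric valuation of $L$, let $\omega\neq0$ be a top form on $K$, and set
$\delta:=\ell_w(\omega)-\ell_{w|_K}(\omega)$. If $\delta>0$, then
\[
w(\sigma f-f)\geq w(f)+\frac{\delta}{p-1}\qquad\text{for all }f\in L^\times .
\]
\end{lem}

\begin{proof}
Normalise $w$ so that $w(L^\times)=\Z$.
Let $O\subset O'$ be the valuation rings, $e$ the ramification index and $b$ the valuation of the different.
The Hurwitz formula gives $\delta=b+1-e$.
As $\delta>0$, the extension is not unramified. Hence $O'$ is free of rank $p$ over $O$, and either $e=p$, or $e=1$
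and the residue extension is purely inseparable of degree $p$.
We can write $O'=O[\theta]$, where $\theta$ is a uniformiser in the first case and a unit in the second.

The element $\sigma\theta-\theta$ generates the ideal generated by all $\tau a-a$, with $a\in O'$ and
$\tau\in\langle\sigma\rangle$, and so does $\sigma^i\theta-\theta$ for $0<i<p$.
Therefore $b=(p-1)w(\sigma\theta-\theta)$. In both cases we get
\[
\delta=(p-1)\,w(\sigma\theta/\theta-1).
\]
Let $\mathfrak a\subsetneq O'$ be generated by $\sigma\theta/\theta-1$.
The elements $f$ with $\sigma f/f\in1+\mathfrak a$ form a subgroup of $L^\times$.
It contains $\theta$, $K^\times$ and $O'^\times$, which together generate $L^\times$.
\end{proof}

\subsection{A normality criterion}
The following is a standard depth argument, keeping track of Frobenius.

\begin{prop}\label{p-normal}
Let $S$ be a Cartier prime divisor on a normal variety $X$.
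Assume that $S$ is regular in codimension one but not normal.
Then there is a point $y\in S^\nu$ such that one of the following holds:
\begin{enumerate}
\item $\MO_{S^\nu,y}$ has dimension two and is not strongly $F$-regular.
\item $\MO_{S^\nu,y}$ has dimension at least three and depth two.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(R,\m)$ be the local ring of $X$ at a generic point of the non-normal locus of $S$, and let
$t\in R$ define $S$. Then $\dim R\geq3$.
Let $\overline R$ be the normalisation of $R/tR$.
The module $Q=\overline R/(R/tR)$ is non-zero and has finite length.
Since $\overline R$ has depth at least two,
\[
H^1_\m(R/tR)\simeq Q,\qquad H^2_\m(R/tR)\simeq H^2_\m(\overline R).
\]
As $R$ is normal, $\operatorname{depth}R_{\mathfrak p}+\dim R/\mathfrak p\geq3$ for all primes
$\mathfrak p\neq\m$. By local duality, $M:=H^2_\m(R)$ has finite length.
There is an exact sequence
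\[
0\to Q\to M\xrightarrow{t}M\to H^2_\m(\overline R).
\]
Thus $M\neq0$, and $M/tM\neq0$ by Nakayama's lemma.
The image of $M$ is therefore a non-zero submodule of finite length in $H^2_\m(\overline R)$,
and it is stable under $F$.

Hence there are a point $y\in S^\nu$ over $\m$, a non-zero class $\eta\in H^2_y(\MO_{S^\nu,y})$ and a
non-zero $c\in\MO_{S^\nu,y}$ with $cF^e(\eta)=0$ for all $e$.
If $y$ has codimension at least three, we get (2).
Otherwise we get (1), since no map $\MO_{S^\nu,y}\to F^e_*\MO_{S^\nu,y}$, $1\mapsto c$, can split.
\end{proof}

\section{A torsor construction}\label{s-torsor}

In this section $(W,\Delta)$ is an affine klt pair of dimension at least two, with function field $K$ and
\[
\Delta=\sum_C\Bigl(1-\frac1{m_C}\Bigr)C .
\]
The sum runs over all prime divisors, and almost all the integers $m_C\geq1$ are equal to one.
We fix a closed point $x\in W$ and set $U:=W\setminus\{x\}$.

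\begin{assumption}\label{a-eta}
We are given a $\Q$-divisor $D\sim_\Q0$ on $W$ and a non-zero class
\[
\eta\in H^1(U,\MO_W(D))=H^2_x(W,\MO_W(D))
\]
such that
\begin{enumerate}
\item the coefficient of each $C$ in $D$ has denominator exactly $m_C$, and
\item there is a finite surjection $\pi\colon W'\to W$ from a normal variety such that $\eta$ maps to
zero in $H^1(\pi^{-1}(U),\MO_{W'}(\pi^*D))$.
\end{enumerate}
\end{assumption}

Write $rD=-\divi g_0$, with $r\in\Z_{>0}$ and $g_0\in K^\times$.
After enlarging $W'$, its function field $K'$ contains an element $g$ with $g^r=g_0$.
Then $\MO_{W'}(b\pi^*D)=g^b\MO_{W'}$ for all $b\in\Z$.
If $D=0$, we take $r=1$ and $g=g_0=1$.

\subsection{The variety $X$}
Choose a finite affine cover $U=\bigcup_{i\geq0}U_i$ and a cocycle
$\eta_{ij}\in\Gamma(U_i\cap U_j,\MO_W(D))\subset K$ representing $\eta$.
In the polynomial ring $K[s,t]$, let $s_i:=s+\eta_{i0}t$, so that $s_i-s_j=\eta_{ij}t$. We define
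\[
R_i:=\bigoplus_{a,b\geq0}\Gamma(U_i,\MO_W(bD))\,s_i^at^b,\qquad
R:=\bigcap_iR_i,\qquad X:=\Spec R .
\]
The ring $R$ is graded by the total degree in $s$ and $t$.
Its degree zero part is $\MO(W)$, which gives a morphism $\rho\colon X\to W$.
The $R_i$ glue to a quasi-coherent algebra on $U$ with global sections $R$.
Therefore $\rho^{-1}(U_i)=\Spec R_i$, and the generic fibre of $\rho$ is $\Spec K[s,t]$.

Let $U_i':=\pi^{-1}(U_i)$. By Assumption~\ref{a-eta}, we have $\eta_{ij}=g(h_i-h_j)$ for some
$h_i\in\MO(U_i')$. Set
\[
t':=gt,\qquad s':=s_i-h_it',\qquad R':=\MO(W')[s',t']\subset K'[s,t].
\]
Note that $s'$ does not depend on $i$.

\begin{lem}\label{l-finite}
The ring $R$ is a normal finitely generated $k$-algebra, and $R'$ is a finite extension of $R$.
\end{lem}

\begin{proof}
Let $R_i':=\MO(U_i')[s',t']=\MO(U_i')[s_i,t']$.
An element of $K$ lies in $g^b\MO(U_i')$ if and only if it lies in $\Gamma(U_i,\MO_W(bD))$.
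Hence $R_i=R_i'\cap K(s,t)$, so $R_i$ and $R$ are normal.
Moreover $R_i'$ is integral over $R_i$, because $t'^r=g_0t^r\in R_i$.

As $W'$ is normal of dimension at least two, $R'=\bigcap_iR_i'\supset R$.
The minimal polynomial over $K(s,t)$ of an element of $R'$ has coefficients in every $R_i$, hence in $R$.
Thus $R'$ is integral over $R$. Since $R'$ is finitely generated over $k$, it is finite over $R$,
and the Artin--Tate lemma shows that $R$ is finitely generated.
\end{proof}

In particular, every fibre of $\rho$ has dimension two.
Let $d:=[K':K]$ and let $N$ be the norm of $s'$ from $K'(s,t)$ to $K(s,t)$.
Since $s'\in s+K't$, we have
\begin{equation}\label{e-norm}
N=t^d\varphi(s/t)\in R,\qquad\text{where $\varphi\in K[u]$ is monic of degree $d$.}
\end{equation}

\subsection{The divisor $S$}
Let $S\subset X$ be the prime divisor defined by $R\cap tK[s,t]=R\cap t'R'$.

\begin{lem}\label{l-S}
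The following hold:
\begin{enumerate}
\item $rS=\divi(g_0t^r)$.
\item $S^\nu=W\times\A^1=\Spec\MO(W)[s]$.
\item The non-normal locus of $S$ is the image of $\{x\}\times\A^1$.
\end{enumerate}
\end{lem}

\begin{proof}
The zero set of $g_0t^r=t'^r$ in $X$ is the image of $\{t'=0\}\subset\Spec R'$, which is $S$.
The multiplicity can be computed on the generic fibre of $\rho$. Thus, (1) holds.

Setting $t=0$ gives inclusions
\[
\MO(S)\subset\MO(W)[s]\subset\MO(W')[s]=R'/t'R'.
\]
The composite is finite, and the first inclusion is an equality over $U$. This proves (2), and shows that
$Q:=\MO(W)[s]/\MO(S)$ is supported in the image of $\{x\}\times\A^1$.

We now show (3). Suppose that $s^a\in\MO(S)$ with $a\geq1$.
Then $s^a$ lifts to a homogeneous element $f\in R$. For each $i$ we can write
\[
f=s_i^a+c_is_i^{a-1}t+(\text{terms divisible by }t^2),\qquad c_i\in\Gamma(U_i,\MO_W(D)).
\]
Comparing the coefficients of $s^{a-1}t$ gives $a\eta_{ij}=c_j-c_i$. As $\eta\neq0$, it follows that $p$ divides $a$.
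Therefore the graded module $Q$ is non-zero in infinitely many degrees.
Since $Q$ is finitely generated over $\MO(S)$, its support is not finite, and so it is the whole curve.
\end{proof}

\subsection{Discrepancies}
Fix a top form $\omega\neq0$ on $K$ and let $K_W=\divi\omega$. We set
\[
\theta:=\omega\wedge ds\wedge\frac{dt}{t},\qquad K_X:=\divi\theta .
\]
Since $\omega\wedge d\eta_{i0}=0$, the form $\theta$ is unchanged if $s$ is replaced by $s_i$.

\begin{lem}\label{l-crepant}
We have $K_X+S=\rho^*(K_W+\Delta)$ and $\Diff_{S^\nu}=\Delta\times\A^1$.
\end{lem}

\begin{proof}
The first equality is clear on the generic fibre of $\rho$.
As $\rho$ is equidimensional, it remains to check it on $X\setminus S$ over the generic point of a
prime divisor $C\subset W$.
Choose $i$ such that $U_i$ meets $C$, and \'etale coordinates $c,z_2,\dots,z_n$ at a general point of
$C$, with $C=\{c=0\}$.
Let $a/m$ be the coefficient of $C$ in $D$, where $m=m_C$, and choose integers with $m\alpha+a\beta=1$. Set
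\[
y:=c^\alpha t^\beta,\qquad v:=c^{-a}t^m .
\]
Near the generic point of $C$, the algebra $\bigoplus_{b\in\Z}\MO_W(bD)t^b$ is spanned by the monomials
$c^jt^b$ with $mj+ab\geq0$. Hence it is equal to
\[
\MO_W[y,v^{\pm1}]/(y^m-cv^\beta).
\]
Thus $y,v,z_2,\dots,z_n,s_i$ are \'etale coordinates on this part of $X\setminus S$, and
$\rho^*C=m\{y=0\}$.
Since $\frac{dc}c\wedge\frac{dt}t=\frac{dy}y\wedge\frac{dv}v$, the order of $\theta$ along $\{y=0\}$ is
\[
m(\ord_C\omega+1)-1=m\Bigl(\ord_C\omega+1-\frac1m\Bigr).
\]
This is the coefficient of $\{y=0\}$ in $\rho^*(K_W+\Delta)$, as required.

Locally on $W$, write $l(K_W+\Delta)=\divi f$ with $l\in\Z_{>0}$.
Then $\theta^{\otimes l}/f$ generates $\MO_X(l(K_X+S))$.
Its residue along $S$ is $\pm(\omega\wedge ds)^{\otimes l}/f$, whose divisor on $W\times\A^1$ is
$-l\Delta\times\A^1$. This gives the different.
\end{proof}

\begin{prop}\label{p-plt}
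The pair $(X,S)$ is plt.
\end{prop}

\begin{proof}
Let $w$ be a geometric valuation centred on $X$, which is neither trivial nor a multiple of $\ord_S$.
If $w|_K$ is trivial, then $w$ is centred on the generic fibre of $\rho$.
There both $X$ and $S$ are regular, so $A_{X,S}(w)>0$.

Assume that $w|_K$ is non-trivial. With $u:=s/t$ we have $\theta=\omega\wedge du\wedge dt$.
We apply Proposition~\ref{p-monic} first to the polynomial $t\in K(u)[t]$, and then to the polynomial
$\varphi\in K[u]$ of \eqref{e-norm}:
\[
\begin{aligned}
\ell_w(\theta)&\geq\ell_{w|_{K(u)}}(\omega\wedge du)+w(t)\\
&\geq\ell_{w|_K}(\omega)+\frac{w(\varphi)}d+w(t)
=\ell_{w|_K}(\omega)+\frac{w(N)}d .
\end{aligned}
\]
Since $N\in R$, we have $w(N)\geq0$.
By Lemma~\ref{l-crepant} and \eqref{e-discrepancy}, we conclude that
\[
A_{X,S}(w)\geq A_{W,\Delta}(w|_K)>0. \qedhere
\]
\end{proof}

\subsection{Summary}
We have proved the following.

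\begin{thm}\label{t-torsor}
Under Assumption~\ref{a-eta}, there is an affine plt pair $(X,S)$ of dimension $\dim W+2$ such that
\begin{enumerate}
\item $(S^\nu,\Diff_{S^\nu})\simeq(W\times\A^1,\Delta\times\A^1)$,
\item the non-normal locus of $S$ is the image of $\{x\}\times\A^1$,
\item $S$ is $\Q$-Cartier, and it is principal if $D=0$, and
\item $X$ has a finite cover by $W'\times\A^2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r-localise}
The function $N$ restricts to $s^d$ on $S$. Hence the non-normal curve of $S$ dominates $\A^1$ under
$N\colon X\to\A^1=\Spec k[v]$.
The generic fibre of $N$ is a localisation of $X$, and so it is a plt pair of dimension $\dim W+1$ over $k(v)$.
Its centre is not normal, and has normalisation $W\times_k\Spec k(s)$.
\end{rem}

\section{A quotient construction}\label{s-quotient}

Let $G=(\Z/p)^r$, with basis $\sigma_1,\dots,\sigma_r$, act on a smooth affine variety $Y$.
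Let $t\in\MO(Y)^G$ be such that $T:=\divi t$ is a smooth prime divisor.
We set $X:=Y/G$ and $S:=\divi t\subset X$.

\begin{dfn}
A \emph{$j$-chain} is a sequence of functions $x_0,\dots,x_l\in\MO(Y)$ which are fixed by $\sigma_{j'}$ for all
$j'\neq j$ and satisfy
\[
\sigma_jx_i=x_i+x_{i+1}\qquad\text{for }0\leq i<l .
\]
Its \emph{weight} is $l(l+1)/2$.
\end{dfn}

\begin{prop}\label{p-quotient}
Assume that for each $j$ we are given finitely many $j$-chains of total weight at least $p$.
Assume also that the sum of $T$ and the divisors of all their members is reduced with simple normal crossings.
Then $X$ is $\Q$-factorial, $S$ is a prime divisor with $S^\nu=T/G$, and $(X,S)$ is plt.
\end{prop}

\begin{proof}
Suppose that a closed point has non-trivial stabiliser.
Then it is fixed by an element $\prod\sigma_{j'}^{a_{j'}}$ with $a_j=1$ for some $j$.
So the members $x_1,\dots,x_l$ of every given $j$-chain vanish at this point.
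There are at least two such functions, because $p\geq2$.
Hence $G$ acts freely in codimension one, both on $Y$ and on $T$.
It follows that $S$ is a prime divisor and that the finite morphism $T/G\to S$ is birational.
Clearly $X$ is $\Q$-factorial.

Let $Y_j:=Y/\langle\sigma_1,\dots,\sigma_j\rangle$, so that $Y_0=Y$ and $Y_r=X$.
Let $w$ be a geometric valuation centred on $Y$, and let $A_j$ be the log discrepancy of its restriction with
respect to $(Y_j,\divi t)$.
The morphism $Y_{j-1}\to Y_j$ is \'etale in codimension one.
By \eqref{e-discrepancy}, $\delta_j:=A_{j-1}-A_j$ is the number $\delta$ of Lemma~\ref{l-wild} for this extension.

Let $\Sigma_j\geq0$ be the sum of the values of $w$ on the members of the given $j$-chains.
These members are functions on $Y_{j-1}$.
If $\delta_j>0$, Lemma~\ref{l-wild} gives $w(x_{i+1})\geq w(x_i)+\delta_j/(p-1)$, and hence
$w(x_i)\geq i\delta_j/(p-1)$. Summing over the chains, we get
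\[
\delta_j\leq\frac{p-1}{p}\,\Sigma_j .
\]
This also holds if $\delta_j\leq0$.
On the other hand, $A_0\geq\sum_j\Sigma_j$, because a reduced simple normal crossing pair is log canonical. Therefore
\[
A_r=A_0-\sum_j\delta_j\geq\frac{A_0}{p}.
\]
Every geometric valuation centred on $X$ is the restriction of such a $w$.
As $(Y,T)$ is plt, so is $(X,S)$.
\end{proof}

\section{Examples}\label{s-examples}

\subsection{Centres with prescribed normalisation}

\begin{proof}[Proof of Theorem~\ref{intro-surface}]
If $(W,\Delta)$ is strongly $F$-regular, then so is its product with $\A^1$.
By \cite[Theorem A]{Das15}, a prime divisor $S$ with $K_X+S$ $\Q$-Cartier and $(S^\nu,\Diff_{S^\nu})$
strongly $F$-regular is normal. Thus, (2) implies (1).

Assume (1). Choose a closed point $x$ at which the test ideal $\tau(W,\Delta)$ is non-trivial, and let
$D:=K_W+\Delta$. Then $D\sim_\Q0$, it satisfies (1) of Assumption~\ref{a-eta}, and $\MO_W(D)=\omega_W$.
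By \cite[Theorem 4.6]{BST15}, there is a finite surjection $\pi\colon W'\to W$ from a normal variety such that
$\tau(W,\Delta)$ is the image of the trace map
\[
\pi_*\MO_{W'}(\lceil K_{W'}-\pi^*D\rceil)\to\MO_W .
\]
This map is obtained by applying $\mathcal Hom(-,\omega_W)$ to the inclusion
$\MO_W(D)\to\pi_*\MO_{W'}(\pi^*D)$.
Since it is not surjective at $x$, local duality shows that
\[
H^2_x(W,\MO_W(D))\to H^2_x(W,\pi_*\MO_{W'}(\pi^*D))
\]
is not injective. Any non-zero class in the kernel satisfies Assumption~\ref{a-eta},
and Theorem~\ref{t-torsor} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-S3}]
Assume (1). Then $H^2_x(W,\MO_W)\neq0$ at some closed point $x$.
By \cite[Theorem 2.1]{HL07}, the local cohomology of $\MO_{W,x}$ in degrees less than $\dim W$ is killed by a
finite extension of domains.
Let $W'$ be the normalisation of $W$ in the corresponding field.
Then Assumption~\ref{a-eta} holds with $D=\Delta=0$, and Theorem~\ref{t-torsor} gives (2).

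Conversely, assume that $W$ is $S_3$. Then $W\times\A^1$ is $S_3$ and regular in codimension two.
Neither case of Proposition~\ref{p-normal} can occur, so (2) fails.
\end{proof}

\subsection{Characteristic at most five}

\begin{proof}[Proof of Theorem~\ref{intro-five}]
Let $p>5$, and let $(X,S)$ be a four dimensional plt pair with $S$ a Cartier prime divisor.
Then $S^\nu$ is a klt threefold.
Two dimensional $F$-finite klt local rings of characteristic $p>5$ are strongly $F$-regular
\cite[Theorem 1.2]{ST20}, and klt threefolds over $k$ are Cohen--Macaulay \cite{ABL22}.
By Proposition~\ref{p-normal}, $S$ is normal.

Let $p\leq5$ and consider
\[
W:=\Spec k[x,y,z]/(z^2+x^3+y^5).
\]
Its only singular point is a rational double point of type $E_8$ \cite{Art77}.
Thus $W$ is klt and factorial, and $K_W\sim0$.
Since $\MO(W)=k[x,y]\oplus k[x,y]z$, the \v Cech class $\eta=[z/xy]$ is non-zero in $H^2_0(W,\MO_W)$. We have
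\[
z^2\in(x^2,y^2),\qquad z^3=-z(x^3+y^5)\in(x^3,y^3),\qquad z^5=z(x^3+y^5)^2\in(x^5,y^5).
\]
Hence $F(\eta)=[z^p/x^py^p]=0$.
So Assumption~\ref{a-eta} holds with $D=\Delta=0$ and $W'=\Spec\MO(W)^{1/p}$.
Theorem~\ref{t-torsor} gives a four dimensional plt pair $(X,S)$ with $S$ principal and not normal.
As $W'\times\A^2$ is factorial, $X$ is $\Q$-factorial.
The threefold over $k(v)$ is provided by Remark~\ref{r-localise}.
\end{proof}

\begin{cor}\label{c-extension}
Let $p\leq5$. Then there exist a regular threefold $Y$ over $k(v)$, proper and birational over an affine variety,
and a regular non-exceptional prime divisor $E\subset Y$, such that
\[
H^0(Y,\MO_Y(m(K_Y+E)))\to H^0(E,\MO_E(mK_E))
\]
fails to be surjective for every $m\geq1$.
\end{cor}

\begin{proof}
Let $(X,S)$ be the three dimensional pair just constructed. By Lemma~\ref{l-crepant}, $K_X+S\sim0$.
Let $Y\to X$ be a log resolution \cite{CP19}, and let $E$ be the proper transform of $S$.
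The discrepancies of the exceptional divisors are integers greater than $-1$.
Hence $K_Y+E\sim B$ for an effective exceptional divisor $B$.
Then $H^0(Y,\MO_Y(mB))=\MO(X)$, and the image of the restriction map is $\MO(S)$.
Its target contains $H^0(E,\MO_E)=\MO(S^\nu)\neq\MO(S)$.
\end{proof}

\subsection{Arbitrary characteristic}

\begin{proof}[Proof of Theorem~\ref{intro-sqrt}]
The conclusion is preserved by taking the product with $\A^1$.
By Theorem~\ref{intro-five}, we may therefore assume that $p\geq7$ and that $n$ is minimal. Then $n\leq p$, so
\[
\sigma x_i=x_i+x_{i+1}\quad(0\leq i\leq n-2),\qquad\sigma x_{n-1}=x_{n-1}
\]
defines an action of $G=\Z/p$ on $Y=\Spec k[x_0,\dots,x_{n-1}]$.
Let $t=x_{n-1}$. The chain $x_0,\dots,x_{n-2}$ has weight $(n-1)(n-2)/2\geq p$.
By Proposition~\ref{p-quotient}, $(X,S)$ is a $\Q$-factorial plt pair with $S^\nu=T/G$.

The function $x_{n-2}$ is invariant on $T$.
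If $S$ were normal, it would lift to an invariant $x_{n-2}+tf$ on $Y$.
This would give $1+\sigma f-f=0$, which is false at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-universal}]
Write $A=\MO(Z)\subset B=\MO(Z')$. There is $q=p^e>1$ such that $b^q\in A$ for all $b\in B$.
Choose algebra generators $b_1,\dots,b_n$ of $B$ and $a_1,\dots,a_m$ of $A$.
Let $J$ be the kernel of
\[
P:=k[u_1,\dots,u_n,v_1,\dots,v_m,z]\to B,\qquad u_i\mapsto b_i,\quad v_i\mapsto a_i,\quad z\mapsto0 .
\]
The additive group $G=\mathbb F_q^{\,n}$ acts on $P$ by $u_i\mapsto u_i+c_iz$, fixing the other variables.
It preserves $J$ and acts trivially on $B$. We have
\[
P^G=k[u_1^q-z^{q-1}u_1,\dots,u_n^q-z^{q-1}u_n,v_1,\dots,v_m,z],
\]
since the right hand side is a normal ring of invariants over which $P$ is free of rank $|G|$.
Hence the image of $P^G$ in $B$ is $A$.

Let $P':=P[t,Jt^{-1}]$ be the extended Rees algebra, with $P$ in degree zero, $\deg t=-1$, and $G$ fixing $t$.
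Since $Z'$ is smooth, $\Spec P'$ is smooth and $\{t=0\}$ is the normal bundle of $Z'$ in $\Spec P$.
Choose a basis $\sigma_1,\dots,\sigma_r$ of $G$ over $\mathbb F_p$, and set
\[
Y:=\Spec P'[\,y_{jl},\,y'_{jl}\mid1\leq j\leq r,\ 1\leq l\leq p\,].
\]
The new variables have degree one. We let $\sigma_j$ send $y_{jl}$ to $y_{jl}+y'_{jl}$ and fix the other new variables.
For each $j$, the pairs $(y_{jl},y'_{jl})$ are $p$ chains of weight one.
By Proposition~\ref{p-quotient}, $(X,S)$ is a $\Q$-factorial plt pair with $S^\nu=T/G$.
The grading defines an action of $\mathbb G_m$ on it.

The ring $\MO(T)$ is graded in non-negative degrees, with degree zero part $B$. Thus $\MO(S^\nu)_0=B$.
The subring $\MO(S)_0$ is the image of $\MO(Y)^G_0$.
Setting the new variables to zero is $G$-equivariant and does not change the image in $B$ of an element of degree zero.
Hence $\MO(S)_0$ is the image of $(P'_0)^G=P^G$, which is $A$.
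\end{proof}

\end{document}
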